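\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,hyperref}

\theoremstyle{plain}
\newtheorem{propn}{Proposition}[section]
\newtheorem{thm}[propn]{Theorem}
\newtheorem{lemma}[propn]{Lemma}
\theoremstyle{definition}
\newtheorem{exo}[propn]{Example}
\newtheorem{rem}[propn]{Remark}

\newcommand{\Hh}{\mathscr{H}}
\newcommand{\Vv}{\mathscr{V}}
\newcommand{\Cas}{\mathscr{C}}
\newcommand{\Lie}{\mathscr{L}}
\newcommand{\Pol}{\mathcal{P}}
\newcommand{\Bas}{\mathcal{B}}
\newcommand{\RP}{\mathbb{RP}^{4n+3}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\dbar}{\bar\partial}
\newcommand{\di}{\mathrm{d}}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\tr}{tr}

\title{A sharp zeta function estimate for $3$-Sasaki structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M^{4n+3}$ be a compact $3$-Sasaki manifold other than the unit sphere. We prove that the spectral zeta function of its sub-Laplacian is bounded above by that of $\RP$ on the whole half-line of convergence, with equality only for $\RP$. The estimate $\lambda_1\geq 8n$ of Nagy and Semmelmann is the limit of this inequality at infinity. The corresponding comparison of individual eigenvalues fails in every dimension. In dimension $7$ we also treat the conformal sub-Laplacian. In addition we obtain sharp bounds for the generating functions of harmonic and of holomorphic functions on hyperk\"ahler cones.
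\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $(M^{4n+3},g,\xi)$, $n\geq 1$, be a compact connected $3$-Sasaki manifold. Its Reeb fields $\xi_1,\xi_2,\xi_3$ span the vertical distribution $\Vv$, and we put $\Hh=\Vv^\perp$. The sub-Laplacian on functions is
$$\Delta_{\Hh}=\Delta^g-\Cas,\qquad \Cas=-\xi_1^2-\xi_2^2-\xi_3^2 .$$
We list its eigenvalues, \emph{with multiplicity}, as $0=\lambda_0<\lambda_1\leq\lambda_2\leq\dots$.

Ivanov, Petkov and Vassilev \cite{IPV1,IPV2} proved that $\lambda_1\geq 4n$, the value taken on the unit sphere. Nagy and Semmelmann \cite[Theorem 1.1]{NS} doubled this to $\lambda_1\geq 8n$ when $g$ does not have constant curvature. They identified $\ker(\Delta_{\Hh}-8n)$ with three copies of the Lie algebra $\mathfrak g$ of automorphisms of the structure. In dimension $7$, under further symmetry assumptions, they also determined the next distinct eigenvalue. Related first eigenvalue estimates on quaternion-K\"ahler manifolds can be found in \cite{HoS}. The recently announced proofs of the LeBrun--Salamon conjecture \cite{OA,HLW} concern only regular $3$-Sasaki structures and are not used here.

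The number $8n$ is the first non-zero eigenvalue for $\RP$, whose spectrum consists of the numbers $\tau(\tau+4n+2)-m(m+2)$ with $0\leq m\leq\tau$ even. So the theorem of \cite{NS} compares $M$ with $\RP$ at the bottom of the spectrum. Our main result extends this comparison to the entire spectrum. Throughout, a superscript $\circ$ refers to $\RP$.

\begin{thm}\label{main1}
Let $(M^{4n+3},g,\xi)$ be a compact connected $3$-Sasaki manifold which is not isometric to the unit sphere. Then
$$\sum_{k\geq1}\lambda_k^{-\sigma}\ \leq\ \sum_{k\geq1}(\lambda^\circ_k)^{-\sigma}\qquad\text{for all }\sigma>2n+3.$$
Equality holds for one such $\sigma$ if and only if $M$ is isometric to $\RP$.
\end{thm}

Letting $\sigma\to\infty$ gives back $\lambda_1\geq 8n$. For finite $\sigma$ one gets a lower bound for every eigenvalue, since $k\lambda_k^{-\sigma}$ is at most the right-hand side.

\begin{rem}
\begin{itemize}
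\item[(i)] By Weyl's law for sub-Laplacians \cite{Met}, both series converge exactly when $\sigma>2n+3$.
\item[(ii)] The sums cannot be replaced by their terms. The inequality $\lambda_k\geq\lambda_k^\circ$ has counterexamples in every dimension, see Example \ref{lens}.
\item[(iii)] For the Riemannian Laplacian under a positive lower Ricci bound, heat trace comparison with the \emph{sphere} is due to B\'erard and Gallot \cite{BeG}. Termwise comparison holds on $S^2$ and fails on $S^3$ \cite{LWX}. We know of no earlier comparison of the whole spectrum with the projective space as model.
\end{itemize}
\end{rem}

In dimension $7$ we prove more. The case $c=8$ below is that of the conformal sub-Laplacian of quaternionic contact geometry.

\begin{thm}\label{main2}
Let $M$ be as in Theorem \ref{main1}, with $n=1$. For $0\leq c\leq 8$ and $\sigma>5$,
$$\sum_{k\geq1}(\lambda_k+c)^{-\sigma}\leq\sum_{k\geq1}(\lambda_k^\circ+c)^{-\sigma},$$
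with equality if and only if $M$ is isometric to $\mathbb{RP}^7$.
\end{thm}

The proofs go through function theory on the hyperk\"ahler cone $CM$. Write the eigenvalues of $\Delta^g$ as $\tau_k(\tau_k+4n+2)$ with $\tau_k\geq0$, so that the $\tau_k$ are the growth rates of homogeneous harmonic functions on $CM$. Let $h_m$ be the complex dimension of the space of holomorphic functions on $CM$ which are homogeneous of degree $m\in\mathbb N$.

\begin{thm}\label{main3}
Let $M$ be as in Theorem \ref{main1}. For $0<q<1$,
\begin{align*}
H(q):=\sum_{m\geq0}h_mq^m&\leq \frac12\Big((1-q)^{-2n-2}+(1+q)^{-2n-2}\Big),\\
P(q):=\sum_{k\geq0}q^{\tau_k}&\leq\frac{1-q^2}{2}\Big((1-q)^{-4n-4}+(1+q)^{-4n-4}\Big).
\end{align*}
In each case equality holds for one $q$ if and only if $M$ is isometric to $\RP$.
\end{thm}

As $q\to0$ the second inequality gives the growth gap $\tau_1\geq 2$ of \cite[Theorem 4.4]{NS}, which refines results of \cite{CoH,HS}.

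\subsection{Outline of the paper}
In Section \ref{sec2} we write the Hilbert series $H$ as an alternating sum of traces on $(0,p)$-forms. Cancellations of this kind are familiar from the superconformal index, see \cite{EST,BD}, and we give a direct proof. On these forms the Hodge and connection Laplacians coincide. The Feynman--Kac formula and the holonomy reduction to $\Sp(n+1)$ then turn the alternating sum into a sum of non-negative terms. This refines the trace form of Kato's inequality from \cite{HSU}.

In Section \ref{sec3} we deduce that $H$ is, after normalisation and a change of variable, a complete Bernstein function. This yields a quantitative gap between $H$ and $H^\circ$. In Section \ref{sec4} the gap is transferred first to the growth rates and then to the sub-Laplacian.

\section{Trace formulas on the cone}\label{sec2}

\subsection{The $\su(2)$ action on $(0,p)$-forms}
We refer to \cite{BoGa} for background and put
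$$N=n+1,\qquad c_0=4nN.$$
The cone $(CM=\mathbb R_+\times M,\ \di r^2+r^2g)$ is hyperk\"ahler of dimension $4N$, with complex structures $J_1,J_2,J_3$. Complex notions refer to $J_1$. The field $V=r\partial_r$ satisfies $\nabla V=\mathrm{id}$, and $\xi_l=-J_lV$. Hence the curvature tensor of the cone vanishes as soon as one argument is $V$ or $\xi_l$.

The bundle $E=\Lambda^{0,1}CM$ has rank $2N$ and carries a parallel $\Sp(N)$-structure. Sections $\phi$ of $\Lambda^pE$ over $M$ are extended to the cone by $\nabla_V\phi=0$. Since the curvature vanishes on the $\xi_l$, the operators $\nabla_{\xi_l}$ satisfy the $\su(2)$ relations. They integrate to an action of $\Sp(1)$ on $E|_M$ which preserves the connection and the $\Sp(N)$-structure. In particular they commute with the connection Laplacian $\Delta_p\geq 0$ of $\Lambda^pE|_M$.

Put $\Cas=-\sum_l\nabla_{\xi_l}^2$. Splitting the eigenspaces of $\Delta_p$ into irreducible $\su(2)$-modules gives an orthonormal basis $\Bas_p$ of $L^2(M,\Lambda^pE)$ whose elements satisfy
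$$\Delta_p\phi=\tau(\tau+4n+2)\phi,\qquad \Cas\phi=m(m+2)\phi,\qquad i\nabla_{\xi_1}\phi=\kappa\phi .$$
Here $\tau\geq0$, $m\in\mathbb N$, and within each module $\kappa$ runs through $-m,-m+2,\dots,m$. We write $x=\tau+2n+1$ and $y=m+1$. The elements of $\Bas_0$ are eigenfunctions of $\Delta_{\Hh}$, with eigenvalue
\begin{equation}\label{lam}
\lambda=\tau(\tau+4n+2)-m(m+2)=x^2-y^2-c_0 .
\end{equation}

\subsection{An index formula}
Let $\Delta=\nabla^\star\nabla$ on $(0,p)$-forms over $CM$. As the cone is K\"ahler and Ricci flat, $\Delta$ equals both the Hodge Laplacian and $2(\nabla^{0,1})^\star\nabla^{0,1}$. For $\phi\in\Bas_p$,
\begin{equation}\label{sep}
\Delta(r^d\phi)=(\tau-d)(\tau+d+4n+2)\,r^{d-2}\phi .
\end{equation}
We say that a form $\eta$ has degree $d$ if $\nabla_V\eta=d\,\eta$, and bidegree $(\alpha,\beta)$ if $\nabla_{V^{1,0}}\eta=\alpha\eta$ and $\nabla_{V^{0,1}}\eta=\beta\eta$. Since $V^{0,1}=\frac12(V-i\xi_1)$, the form $r^d\phi$ has bidegree $(\frac{d+\kappa}2,\frac{d-\kappa}2)$.

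On $(0,p)$-forms, $\nabla V=\mathrm{id}$ gives $\Lie_{V^{1,0}}=\nabla_{V^{1,0}}$ and
\begin{equation}\label{cartan}
\dbar\iota_V+\iota_V\dbar=\Lie_{V^{0,1}}=\nabla_{V^{0,1}}+p .
\end{equation}
Both $\dbar$ and the contraction $\iota_V$ commute with these Lie derivatives. So they change the bidegree by $(0,-1)$ and $(0,1)$ respectively. The analogue of the space of forms with polynomial coefficients is
$$\Pol^p=\mathrm{span}\{r^{\tau+2j}\phi:\ \phi\in\Bas_p,\ j\in\mathbb N\}.$$

\begin{lemma}\label{poly}
\begin{itemize}
\item[(i)] On $\Bas_p$ we have $\tau\geq m$. Hence $\beta\geq0$ on $\Pol^p$.
\item[(ii)] The operators $\dbar$ and $\iota_V$ preserve $\Pol=\bigoplus_p\Pol^p$.
\item[(iii)] On $\Bas_0$ either $\tau=m$ or $\tau\geq m+2$. For given $m$, the first case occurs for exactly $(m+1)h_m$ elements.
\end{itemize}
\end{lemma}

For functions, (i) and (iii) are contained in \cite[Propositions 3.4, 3.9 and 4.6]{NS}.

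\begin{proof}
(i) The form $\eta=r^\tau\phi$ is harmonic. Integrate $\langle(\nabla^{0,1})^\star\nabla^{0,1}\eta,\eta\rangle=0$ over $\{r\leq1\}$. The vertex gives no boundary term since $\tau\geq0$, so
$$\int_{r\leq1}|\nabla^{0,1}\eta|^2=\int_M\langle\nabla_{V^{0,1}}\eta,\eta\rangle=\tfrac12(\tau-\kappa).$$
Now take $\kappa=m$.

(ii) A smooth form $\eta$ of degree $d$ lies in $\Pol$ if and only if $\Delta^j\eta=0$ for all $j\in\mathbb N$ with $d-2j<0$. Necessity is clear from \eqref{sep}. For sufficiency take the least such $j$ and expand $r^{-d}\eta$ in $\Bas_p$. By \eqref{sep}, only elements with $\tau\in d-2\mathbb N$ can occur.

Let $\eta\in\Pol$ have degree $d$, and suppose $d-1-2j<0$. If $d-2j<0$, then $\Delta^j\dbar\eta=\dbar\Delta^j\eta=0$. Otherwise $\Delta^{j+1}\eta=0$, so $\Delta^j\dbar\eta$ is harmonic with degree in $[-1,0)$, and it vanishes by \eqref{sep}. Thus $\dbar$ preserves $\Pol$, and the same argument applies to $\dbar^\star$.

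From $\nabla V=\mathrm{id}$ we get $[\Delta,\iota_V]=2\dbar^\star$, hence
$$\Delta^j\iota_V\eta=\iota_V\Delta^j\eta+2j\,\dbar^\star\Delta^{j-1}\eta .$$
If $d+1-2j<0$ both terms vanish, because $\Pol$ has no non-zero element of negative degree.

(iii) Let $\phi\in\Bas_0$ have $\kappa=m$, so that $f=r^\tau\phi$ has $\beta=\frac12(\tau-m)$. If $\beta<1$, then $\dbar f=0$ by (i) and (ii), and hence $\beta=0$. Conversely, a holomorphic function of degree $d\geq0$ is harmonic with $\tau=\kappa=d$. Since $\kappa\leq m\leq\tau$, it is a highest weight vector with $m=\tau$.
\end{proof}

For real $t$ and complex $s$ with $t>|\mathrm{Re}\,s|$ we set
$$a=e^{-t+s},\qquad b=e^{-t-s},\qquad Z_p(t,s)=\frac1{1-e^{-2t}}\sum_{\Bas_p}e^{-t\tau+s\kappa}.$$
The series converges absolutely by Lemma \ref{poly}(i) and Weyl's law. Likewise $H$ converges on the unit disc. The function $Z_p$ is even in $s$. It is the sum of $a^\alpha b^\beta:=e^{-(t-s)\alpha-(t+s)\beta}$ over the given basis of $\Pol^p$.

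\begin{propn}\label{index}
We have $\sum_p(-b)^pZ_p=H(a)$ and $\sum_p(-a)^pZ_p=H(b)$.
\end{propn}

\begin{proof}
Fixing $\alpha$ and $\beta+p$ defines a finite dimensional subcomplex of $(\Pol,\dbar)$. By \eqref{cartan} it is exact unless $\beta+p=0$. In that case $p=\beta=0$, and the complex consists of the holomorphic functions of degree $\alpha\in\mathbb N$. Summing Euler characteristics gives the first formula. Replacing $s$ by $-s$ gives the second.
\end{proof}

\subsection{Positivity}
Since $\Lambda^pE\cong\Lambda^{2N-p}E$ by a parallel map, $Z_p=Z_{2N-p}$. The polynomials $(1-X)^{2j}(1+X)^{2N-2j}$, $0\leq j\leq N$, are a basis of the space of polynomials with this symmetry. So we may define functions $W_j(t,s)$ by
\begin{equation}\label{defW}
\sum_{p=0}^{2N}(-X)^pZ_p=\sum_{j=0}^NW_j\,(1-X)^{2j}(1+X)^{2N-2j}.
\end{equation}
In particular $Z_0=\sum_jW_j$.

By \eqref{lam}, the sub-Laplacian is a Lorentzian quadratic form in $(x,y)$. We therefore average over the hyperbolas $t^2-s^2=4R$. For $R>0$ put
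$$\langle f\rangle_R=\int_0^\infty f(t,s)\,e^{-(2n+1)t}(1-e^{-2t})\,\frac{s\sinh s}{t}\,\di s,\qquad t=\sqrt{4R+s^2},$$
and
$$\Phi_R(\lambda)=\int_0^\infty e^{-T(\lambda+c_0)-R/T}\,\di T .$$
Along the hyperbola $t-s=4R/(t+s)$, so $Z_p=O((t-s)^{-4n-3})$ grows polynomially in $s$. The weight is $O(e^{-2ns})$. Hence $\langle Z_p\rangle_R$ is finite.

A \emph{Gaussian mixture} is a function $f(s)=\int e^{-cs^2}\di\nu(c)$, where $\nu$ is a finite positive measure on $[0,\infty)$. This class is closed under sums, products and continuous pointwise limits.

\begin{propn}\label{pos}
\begin{itemize}
\item[(i)] If $s\in i\mathbb R$, then $W_j(t,s)\geq0$.
\item[(ii)] If $f$ is a Gaussian mixture, then $\langle fW_j\rangle_R\geq0$.
\item[(iii)] $\langle Z_0\rangle_R=\sum_{k\geq0}\Phi_R(\lambda_k)$.
\end{itemize}
\end{propn}

\begin{proof}
Solving \eqref{defW} gives $W_j=\sum_pc_{jp}Z_p$ with universal real constants. For $U\in\Sp(N)$ let $\psi_j(U)=\sum_pc_{jp}\tr\Lambda^pU$. These are the coefficients of $\det(1-XU)$ in the basis used in \eqref{defW}. If $U$ has eigenvalues $e^{\pm i\theta_1},\dots,e^{\pm i\theta_N}$, then
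$$\det(1-XU)=\prod_{l=1}^N\Big(\cos^2\tfrac{\theta_l}2\,(1-X)^2+\sin^2\tfrac{\theta_l}2\,(1+X)^2\Big).$$
Hence $\psi_j\geq0$ on $\Sp(N)$.

For $0\leq\epsilon<1$, the operator $\Delta_p-\epsilon\Cas$ is the connection Laplacian of $\Lambda^pE|_M$ for the metric $g_{\Hh}+(1-\epsilon)^{-1}g_{\Vv}$, as one sees by comparing quadratic forms. Let $\mathsf k_T>0$ be the scalar heat kernel of this metric. We use the covariant Feynman--Kac formula, see \cite{DT} and \cite[Chapter 7]{Hsu}. It states that the kernel of $e^{-T(\Delta_p-\epsilon\Cas)}$ at $(o',o)$ is $\mathsf k_T(o',o)\,\mathbb E[\Lambda^p\Pi]$, where $\Pi:E_o\to E_{o'}$ is parallel transport along the Brownian bridge.

If $h\in\Sp(1)$ and $o'=h^{-1}o$, then $h\Pi\in\Sp(E_o)$. Therefore
\begin{equation}\label{FK}
\sum_pc_{jp}\tr\big(h\,e^{-T(\Delta_p-\epsilon\Cas)}\big)=\int_M\mathsf k_T(h^{-1}o,o)\,\mathbb E[\psi_j(h\Pi)]\,\di o\ \geq0 .
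\end{equation}
We combine this with the subordination formula
\begin{equation}\label{sub}
\frac{e^{-tx}}t=\frac1{2\sqrt\pi}\int_0^\infty T^{-3/2}e^{-t^2/(4T)-Tx^2}\,\di T .
\end{equation}
Here $x^2$ is the eigenvalue of $\Delta_p+(2n+1)^2$. For imaginary $s$, the factor $e^{s\kappa}$ is the eigenvalue of $\exp(is\nabla_{\xi_1})\in\Sp(1)$. So (i) follows from \eqref{FK} with $\epsilon=0$.

The mean of $e^{s\kappa}$ over an irreducible module is $\sinh(ys)/(y\sinh s)$. Also
$$\int_0^\infty e^{-s^2/(4S)}s\sinh(ys)\,\di s=2\sqrt\pi\,S^{3/2}y\,e^{Sy^2}\qquad(S>0).$$
Insert \eqref{sub} into the definition of $\langle\cdot\rangle_R$ and integrate first in $s$, all terms being positive. For $c\geq0$ this gives
$$\langle e^{-cs^2}Z_p\rangle_R=\int_0^\infty\epsilon^{3/2}e^{-R/T}\sum_{\Bas_p}e^{-T(x^2-\epsilon y^2)}\,\di T,\qquad\epsilon=\frac1{1+4cT}.$$
For $c=p=0$ this is (iii), by \eqref{lam}. Next, $x^2-\epsilon y^2$ is the eigenvalue of $\Delta_p-\epsilon\Cas$ up to an additive constant independent of $p$. So \eqref{FK} gives $\langle e^{-cs^2}W_j\rangle_R\geq0$ for $c>0$, and for $c=0$ by dominated convergence. Integration in $c$ proves (ii).
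\end{proof}

\section{Estimates on holomorphic functions}\label{sec3}

\subsection{The Hilbert series as a complete Bernstein function}
We use the notation
$$z=\Big(\frac{1+a}{1-a}\Big)^{2N},\qquad w=\Big(\frac{1+b}{1-b}\Big)^{2N},\qquad\Omega=(1+a)^{2N}(1+b)^{2N}.$$
For $z\in\mathbb C\setminus(-\infty,0]$, the principal root defines a point $a=(z^{1/2N}-1)/(z^{1/2N}+1)$ of the unit disc. Thus
$$F(z)=(1+a)^{2N}H(a)$$
is holomorphic on the slit plane. Proposition \ref{index} and \eqref{defW} now read
\begin{equation}\label{FW}
F(z)=\Omega\sum_jW_j\,w^{-j/N},\qquad F(w)=\Omega\sum_jW_j\,z^{-j/N}.
\end{equation}
For $\RP$ the space $\Pol^0$ consists of the even polynomials on $\mathbb R^{4N}$. So $H^\circ$ and $P^\circ$ are the right-hand sides in Theorem \ref{main3}, and
\begin{equation}\label{model}
F^\circ(z)=\frac{1+z}2,\qquad\Omega Z_0^\circ=\frac{1+zw}2 .
\end{equation}
We measure the deviation from this model by
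$$G=F^\circ-F,\qquad\delta=h_2^\circ-h_2=N(2N+1)-h_2 .$$

\begin{propn}\label{pick}
There is a probability measure $\mu$ on $[0,1]$ with
$$F(z)=\int_{[0,1]}\frac z{u+(1-u)z}\,\di\mu(u).$$
If $M$ is not the unit sphere, then for $z>1$
\begin{equation}\label{Gest}
G(z)\geq\frac\delta{16N^2}\,\frac{(z-1)^2}z\geq0,\qquad zG'(z)\geq\frac{z+1}{z-1}\,G(z).
\end{equation}
\end{propn}

\begin{proof}
Given $z\neq1$ in the slit plane, write $a=e^{-t+s}$ with $s$ imaginary. Then $b=\bar a$, $w=\bar z$ and $\Omega>0$. Moreover $W_j\geq0$ by Proposition \ref{pos}(i). If $\mathrm{Im}\,z\geq 0$, then $w^{-j/N}$ has argument $\frac jN\arg z\in[0,\pi)$. So \eqref{FW} shows that $\mathrm{Im}\,F\geq0$ on the upper half-plane and $F\geq0$ on $(0,\infty)$.

By \cite[Theorems 6.2 and 6.9]{SSV}, such a function is a complete Bernstein function. That is, $F(z)=A_0+A_1z+\int_{(0,\infty)}\frac z{z+v}\di\nu(v)$ with $A_0,A_1\geq0$ and $\nu$ a positive measure. Substituting $v=u/(1-u)$ gives the stated form, and $\mu$ has mass $F(1)=1$.

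If $M$ is not the unit sphere, Obata's theorem \cite{Ob} says that $4n+3$ is not an eigenvalue of $\Delta^g$. Hence $h_1=0$ and $G=\delta a^2+O(a^3)$, while $z=1+4Na+O(a^2)$. In particular $\int u\,\di\mu=F'(1)=\frac12$. It follows that
$$G(z)=\int\Big(1-u+uz-\frac z{u+(1-u)z}\Big)\di\mu=(z-1)^2\int\frac{u(1-u)}{u+(1-u)z}\,\di\mu .$$
So $zG(z)/(z-1)^2$ is non-negative and non-decreasing, with limit $\delta/(16N^2)$ at $z=1$. This gives both inequalities.
\end{proof}

\subsection{The gap in degree two}

\begin{lemma}\label{delta}
If $M$ is neither the unit sphere nor $\RP$, then $\delta\geq2n$.
\end{lemma}

\begin{proof}
A proper closed subgroup $K\subset\Sp(l)$ has codimension $d\geq2l$. Indeed, $\Sp(l)$ acts isometrically and almost effectively on $\Sp(l)/K$, so $l(2l+1)\leq\frac12d(d+1)$.

If $g$ has constant curvature, then $M=S^{4n+3}/\Gamma$ with $\Gamma\subset\Sp(N)$ not central. Since $\mathrm{Sym}^2\mathbb C^{2N}$ is the complexified adjoint representation, $h_2$ is the dimension of the centraliser of $\Gamma$. Hence $\delta\geq2N$.

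Otherwise $h_2=\dim\mathfrak g$ by \cite[Proposition 4.6(iii)]{NS}. Choose $o\in M$ at which the curvature tensor of the cone is non-zero. It is a hyperk\"ahler curvature tensor on $\Hh_o$, hence an element of the irreducible $\Sp(n)$-module $\mathrm{Sym}^4\mathbb C^{2n}$. The stabiliser of $o$ in the automorphism group embeds in $\Sp(\Hh_o)=\Sp(n)$ and fixes this element, so it is a proper closed subgroup. Therefore
\[\dim\mathfrak g\leq(4n+3)+n(2n+1)-2n=N(2N+1)-2n.\qedhere\]
\end{proof}

\section{Estimates on the spectrum}\label{sec4}

From now on $M$ is neither the unit sphere nor $\RP$, and we prove the three theorems with strict inequality. By \eqref{Gest} and Lemma \ref{delta}, both $G$ and $G'$ are positive on $(1,\infty)$.

\subsection{Growth rates of harmonic functions}
Let $0<s<t$, so that $z>w>1$. Define
$$d_j=\frac{(z-1)w^{1-j/N}-(w-1)z^{1-j/N}}{z-w}-1 .$$
The fraction is the value at $X=1$ of the secant of the concave function $X^{1-j/N}$ through $X=w$ and $X=z$. Hence $d_j\geq0$, and $d_0=d_N=0$. By \eqref{FW},
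$$\frac{w(z-1)F(z)-z(w-1)F(w)}{z-w}=\Omega\sum_j(1+d_j)W_j .$$
With $F^\circ$ in place of $F$, the left-hand side equals $\frac12(1+zw)$. So \eqref{model} yields
\begin{equation}\label{key}
Z_0^\circ-Z_0=\frac{zw}\Omega\cdot\frac{(1-z^{-1})G(z)-(1-w^{-1})G(w)}{z-w}+\sum_{j=1}^{N-1}d_jW_j .
\end{equation}
The first term on the right is positive.

\medskip
\noindent{\bf Proof of Theorem \ref{main3}.}
Let $s\to0$, so that $a=b=q=e^{-t}$, and put $L=(1+q)^{-2N}$. First, $H^\circ-H=LG>0$. Next, $P=(1-q^2)Z_0(t,0)$ and $W_j(t,0)\geq0$. Hence \eqref{key} gives
\begin{equation}\label{Pgap}
P^\circ(q)-P(q)\geq(1-q^2)L^2\big(G(z)+z(z-1)G'(z)\big)>0 .
\end{equation}
This proves the theorem. \qed

\medskip
We will need the following consequence for the heat trace $K(T)=\sum_{k\geq0}e^{-T\lambda_k}$.

\begin{propn}\label{heat}
Put $\theta=4NT$ and $\Lambda(\theta)=\sum_{\tau_k^\circ\geq4}e^{-\theta\tau_k^\circ}$. Then
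$$K(T)-K^\circ(T)\leq\mathcal E(\theta):=\Lambda(\theta)+16nNe^{-3n\theta/N}-6ne^{-2n\theta/N}.$$
\end{propn}

\begin{proof}
By Lemma \ref{poly}(iii), the eigenfunctions with $\tau=m$ contribute $B(q)=(qH)'$ to $P(q)$. Differentiating $q(H^\circ-H)=qLG$ gives
\begin{equation}\label{Bgap}
B^\circ-B=L\Big(1-\frac{2Nq}{1+q}\Big)G+\frac{4Nq}{1-q^2}\,LzG' .
\end{equation}
We estimate this from both sides.

From $(1-q)(1+q)^{-2n}\geq1-(2n+1)q$ we get $(1-q^2)L\geq1-\frac{2Nq}{1+q}$. Also
$$L(z-1)=\frac{(1+q)^{2N}-(1-q)^{2N}}{(1-q^2)^{2N}}\geq\frac{4Nq}{(1-q^2)^2}.$$
Comparing the coefficients of $G$ and $G'$ in \eqref{Pgap} and \eqref{Bgap}, we find
\begin{equation}\label{long}
P-B\leq P^\circ-B^\circ .
\end{equation}

In the other direction, \eqref{Gest} and \eqref{Bgap} give
$$B^\circ-B\geq LG\,\Big(1-2Nq+\frac{4Nq}{1-q^2}\cdot\frac{z+1}{z-1}\Big)>0.$$
Since $\frac{4Nq}{1-q^2}\geq\log z\geq2\frac{z-1}{z+1}$, the bracket is at least $3-2Nq$. Since $(z-1)^2/z\geq(\log z)^2\geq16N^2q^2$, we also have $LG\geq2nLq^2\geq2nq^2(1-2Nq)$. Thus
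\begin{equation}\label{short}
B^\circ-B\geq2n(3q^2-8Nq^3)
\end{equation}
when $8Nq\leq3$. For the other $q$ the right-hand side is negative, so \eqref{short} holds as well.

By \eqref{lam}, $\lambda=4n\tau$ if $\tau=m$, and $\lambda\geq4N\tau$ if $\tau\geq m+2$, with equality for $\tau=m+2$. Using \eqref{long} we get
$$K(T)\leq B(e^{-4nT})+(P^\circ-B^\circ)(e^{-\theta}).$$
The terms of $(P^\circ-B^\circ)(e^{-\theta})$ with $\tau=2$ also occur in $K^\circ(T)-B^\circ(e^{-4nT})$. The remaining ones sum to at most $\Lambda(\theta)$. So $K-K^\circ\leq\Lambda(\theta)-(B^\circ-B)(e^{-4nT})$, and \eqref{short} finishes the proof.
\end{proof}

\subsection{The sub-Laplacian in dimension $7$}
In any dimension, for $\sigma>1$ and $0\leq c\leq c_0$, put
$$\varrho_c(R)=\frac1{\Gamma(\sigma)}\sum_{j\geq0}\frac{(c_0-c)^jR^{\sigma+j-2}}{j!\,\Gamma(\sigma+j-1)}>0 .$$
Termwise integration gives $\int_0^\infty\varrho_c(R)e^{-R/T}\di R=T^{\sigma-1}e^{(c_0-c)T}/\Gamma(\sigma)$. Therefore
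\begin{equation}\label{mix}
(\lambda+c)^{-\sigma}=\int_0^\infty\varrho_c(R)\,\Phi_R(\lambda)\,\di R\qquad(\lambda>0).
\end{equation}

\medskip
\noindent{\bf Proof of Theorem \ref{main2}.}
Here $N=2$, so only $d_1$ occurs in \eqref{key}. Since $\sqrt z=\coth^2\frac{t-s}2$ and $\sqrt w=\coth^2\frac{t+s}2$,
$$d_1=\frac{(\sqrt z-1)(\sqrt w-1)}{\sqrt z+\sqrt w}=\frac2{Y-1},\qquad Y=\cosh(t-s)\cosh(t+s).$$
We pair the factors in the product expansions of the two hyperbolic cosines, a device known from the theory of hyperbolically completely monotone functions \cite{Bon}. On $t^2-s^2=4R$ this gives
$$Y=\prod_{l\geq0}\Big(\big(1+4R/\pi_l^2\big)^2+4s^2/\pi_l^2\Big),\qquad\pi_l=\pi\big(l+\tfrac12\big).$$
The reciprocal of each factor is a Gaussian mixture. Hence so are $Y^{-1}$ and $d_1=2\sum_{l\geq1}Y^{-l}$.

Proposition \ref{pos} and \eqref{key} now give $\sum_{k\geq1}\Phi_R(\lambda_k)<\sum_{k\geq1}\Phi_R(\lambda_k^\circ)$ for every $R>0$. It remains to integrate in $R$ using \eqref{mix}. \qed

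\subsection{The sub-Laplacian in higher dimensions}
For $n\geq2$ we split the integral \eqref{mix} at $R=\frac12$. Small values of $R$, which govern the high eigenvalues, are handled as follows.

\begin{propn}\label{high}
If $n\geq2$ and $0<R\leq\frac12$, then $\sum_{k\geq1}\Phi_R(\lambda_k)\leq\sum_{k\geq1}\Phi_R(\lambda_k^\circ)$.
\end{propn}

\begin{proof}
By \eqref{FW},
$$\frac{wF(z)}\Omega-Z_0=\sum_j\Big(\Big(\frac{1+b}{1-b}\Big)^{2N-2j}-1\Big)W_j .$$
On the hyperbola, $b=e^{-\sqrt{4R+s^2}}e^{-\sqrt{s^2}}$ is a Gaussian mixture by \eqref{sub}. The coefficient of $W_j$ is a power series in $b$ with non-negative coefficients, so it is a Gaussian mixture too. Proposition \ref{pos}(ii) gives $\langle Z_0\rangle_R\leq\langle wF(z)/\Omega\rangle_R$.

By Proposition \ref{pos}(iii), it now suffices to show that
$$\Omega Z_0^\circ-wF(z)=w\Big(G(z)-\tfrac12(1-w^{-1})\Big)$$
is non-negative on the hyperbola. By \eqref{Gest}, Lemma \ref{delta} and $w\leq z$, this holds if $z\geq1+4N^2/n$. Now $t-s\leq2\sqrt R\leq\sqrt2$ and $N\geq3$. Hence
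\[z\geq\coth^{2N}(1/\sqrt2)>2.69^N>4N+7\geq1+4N^2/n.\qedhere\]
\end{proof}

\noindent{\bf Proof of Theorem \ref{main1}.}
The case $n=1$ is contained in Theorem \ref{main2}, so let $n\geq2$. By \eqref{mix},
$$\sum_{k\geq1}\lambda_k^{-\sigma}=\int_0^{1/2}\varrho_0(R)\sum_{k\geq1}\Phi_R(\lambda_k)\,\di R+\int_0^\infty\chi(T)\,(K(T)-1)\,\di T,$$
where $\chi(T)=e^{-c_0T}\int_{1/2}^\infty\varrho_0(R)e^{-R/T}\di R$. For $\RP$ both terms are finite. By Propositions \ref{high} and \ref{heat}, it is enough to prove that
\begin{equation}\label{goal}
\int_0^\infty\chi\,\mathcal E\,\di\theta<0,\qquad\theta=4NT.
\end{equation}

\emph{Step 1: a weight independent of $\sigma$.}
By definition, $\chi e^{c_0T+1/(2T)}=\chi e^{n\theta+2N/\theta}$ is non-decreasing. Hence so is $\chi e^{N(\theta+2/\theta)}$. Moreover
$$\Gamma(\sigma)T^{1-\sigma}\chi(T)=\sum_{j\geq0}e^{-c_0T}\frac{(c_0T)^j}{j!}\,Q\Big(\sigma+j-1,\frac1{2T}\Big),$$
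where $Q(\alpha,v)=\Gamma(\alpha)^{-1}\int_v^\infty u^{\alpha-1}e^{-u}\di u$. The factor $Q$ increases with both $j$ and $T$, and the Poisson law increases stochastically with its parameter. So the right-hand side is non-decreasing in $T$. As $\sigma-1>2N$, the function $\chi/\theta^{2N}$ is non-decreasing too.

Define the continuous function
$$\gamma(\theta)=\tfrac49\,e^{11/3-\theta-2/\theta}\quad\text{for }\theta\leq\tfrac23,\qquad\gamma(\theta)=\theta^2\quad\text{for }\theta\geq\tfrac23 .$$
By the above, $\chi/\gamma^N$ is positive and non-decreasing. Also $\gamma\leq\theta^2$, because $\gamma/\theta^2$ increases on $(0,\frac23]$.

The function $e^{2n\theta/N}\mathcal E(\theta)$ decreases strictly from $+\infty$ to $-6n$. So $\mathcal E$ changes sign exactly once, from positive to negative, say at $\theta_*$. Therefore
$$\int_0^\infty\chi\,\mathcal E\,\di\theta\leq\frac\chi{\gamma^N}(\theta_*)\int_0^\infty\gamma^N\mathcal E\,\di\theta .$$

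\emph{Step 2: the last integral is negative.}
Put $\varepsilon_n=(n/N)^{2N+1}$ and
$$A=\int_0^\infty\theta^{2N}e^{-2n\theta/N}\di\theta=\frac{(2N)!}{2\cdot4^N\varepsilon_n}.$$
The formula for $P^\circ$ gives
$$\Lambda(\theta)\leq P^\circ(e^{-\theta})-1\leq\tfrac12(1-e^{-2\theta})(1-e^{-\theta})^{-4N}.$$

On $(0,\frac54]$ we have $\gamma\,(1-e^{-\theta})^{-4}\leq\gamma\,\theta^{-4}e^{2\theta}<9$. Indeed, on $(0,\frac23]$ the middle term is largest at $\theta=2-\sqrt2$, where it is less than $8.8$. On $[\frac23,\frac54]$ it is the convex function $\theta^{-2}e^{2\theta}$, whose end values are less than $8.6$. Since $\int_0^{5/4}\frac12(1-e^{-2\theta})\di\theta<0.4$ and $36^N/(2N)!\leq64.8$ for $N\geq3$, we get
$$\int_0^{5/4}\gamma^N\Lambda\,\di\theta\leq0.4\cdot9^N=0.8\,\frac{36^N}{(2N)!}\,\varepsilon_nA\leq52\,\varepsilon_nA .$$

For $\theta\geq\frac54$ we have $\Lambda(\theta)\leq e^{5-4\theta}\Lambda(\frac54)\leq\frac124^Ne^{5-4\theta}$, because $(1-e^{-5/4})^{-4}<4$. Hence
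$$\int_{5/4}^\infty\gamma^N\Lambda\,\di\theta\leq\frac{e^5\,4^N(2N)!}{2\cdot4^{2N+1}}=\frac{e^5}4\,\varepsilon_nA\leq38\,\varepsilon_nA .$$

For the other two terms of $\mathcal E$, the definition of $\gamma$ gives
\begin{align*}
\int_0^\infty\gamma^Ne^{-3n\theta/N}\di\theta&\leq(\tfrac23)^{2N+1}A,\\
\int_0^\infty\gamma^Ne^{-2n\theta/N}\di\theta&\geq A-\int_0^{2/3}\theta^{2N}\di\theta\geq\Big(1-\frac{(4/3)^{2N+1}}{(2N+1)!}\Big)A\geq0.99\,A .
\end{align*}
Altogether
$$A^{-1}\int_0^\infty\gamma^N\mathcal E\,\di\theta\leq90\,\varepsilon_n+16nN(\tfrac23)^{2N+1}-5.94\,n .$$
For $n=2$ the right-hand side is $186\,(\frac23)^7-11.88<10.9-11.88<0$. For $n\geq3$ we have $90\,\varepsilon_n<90e^{-2}<12.2$ and $16N(\frac23)^{2N+1}<1.7$, so it is less than $12.2-4.24\,n<0$. This proves \eqref{goal}, and with it the theorem. \qed

\subsection{Limits of the comparison}

\begin{exo}\label{lens}
Let $\mathbb Z_3\subset\Sp(N)$ be generated by the map $(e^{2\pi i/3},e^{-2\pi i/3})$ of $\mathbb C^N\oplus\mathbb C^N$, and let $M=S^{4n+3}/\mathbb Z_3$. Then $h_2=N^2$ and $h_3=2\binom{N+2}3$. By Lemma \ref{poly}(iii), the number of eigenvalues in $(0,12n]$ is at least
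$$3h_2+4h_3=\tfrac43N^3+7N^2+\tfrac83N\geq8N^2+2N .$$
On $\RP$, all eigenvalues in $(0,16n)$ come from harmonic quadratic forms, which span a space of dimension $8N^2+2N-1$. Hence $\lambda_k\leq12n<16n\leq\lambda_k^\circ$ for $k=8N^2+2N$.
\end{exo}

\begin{rem}
The heat trace inequality $K(T)\leq K^\circ(T)$ for all $T>0$ lies between Theorem \ref{main1} and the false termwise statement. Proposition \ref{heat} proves it for $T$ larger than a constant depending only on $n$. We have not proved it for all $T$. Nor have we proved the analogue of Theorem \ref{main2} for the conformal sub-Laplacian $\Delta_{\Hh}+c_0$ when $n\geq2$.
\end{rem}

\end{document}
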